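# Exact Ground States of Spin-orbit Coupled Bilayer Bose-Einstein Condensates at Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field ground state of a bilayer condensate with tunneling-assisted spin-orbit coupling at arbitrary density, for weak Raman coupling and weak spin-dependent interaction. No ansatz is made. A pointwise lower bound on the Gross-Pitaevskii energy shows that the ground state is exactly periodic and unique up to symmetry. It is a skyrmion lattice, one of two stripes, or a plane wave, as decided by the tunneling and the sign of one explicit coefficient. For spin-independent interactions the skyrmion lattice survives at every density, and its threshold tunneling rises from 0.546 to 0.708 recoil energies. The transition to the time-reversal-breaking stripe can therefore be driven by density alone. At zero Raman coupling the four phases meet at a tetracritical point for every density.

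## I. INTRODUCTION

Spin-orbit coupling (SOC) allows a Bose gas with contact interactions to order in space. The Raman scheme [1] produces plane-wave (PW) and stripe phases [2,3], and the stripes have been observed in a related setup [4].

Sun, Wen, Liu, Juzeliūnas and Ji [5] proposed a bilayer with perpendicular SOC in the two layers, coupled by laser-assisted tunneling. Besides the PW and the usual stripe (SP-I), they found a stripe that breaks time reversal (SP-II), a fractionalized skyrmion lattice (FSL), and a tetracritical point (TP). Related bilayers were studied in Refs. [6,7].

The evidence in Ref. [5] consists of simulations in a trap and an ansatz built from four single-particle states. That ansatz is controlled only when the interaction energy is far below the recoil energy, and its phase boundaries cannot depend on density. Neither method excludes other states of the infinite system. Proving periodicity is a difficulty even for scalar Gross-Pitaevskii (G-P) theory [8]. Recent crystallization theorems treat Coulomb systems, lamellar phases and rotating condensates [9], but to our knowledge not this model.

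In this paper we solve the ground-state problem of the bilayer **at any interaction energy**, assuming only that the Raman coupling and the spin-dependent interaction are weak. Our findings are summarized in Table I. Here $\alpha$ is the tunneling in recoil units and $\Lambda$ is given in Eq. (9).

| | $\Lambda>0$ | $\Lambda<0$ |
|---|---|---|
| $\alpha<1$ | FSL | SP-II |
| $\alpha>1$ | SP-I | PW |

*Table I. The exact ground states.*

Several ingredients are known. For spin-independent interactions, superpositions of Kramers partners are degenerate, as found for Rashba half vortices and solitons [10]. Lyapunov-Schmidt reduction from a degenerate family is standard [11]. So is calibration, in which a divergence is added to make an energy density pointwise nonnegative [12]; it was recently applied to single magnetic skyrmions [13]. Here the degeneracy gives the FSL energy in closed form, and the reduction supplies a calibration for the whole crystal.

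Section II formulates the model and its hidden symmetry. Section III contains the proof and the phase diagram, and Sec. IV discusses their scope. Two Appendices hold the explicit calculations.

## II. GENERAL FORMULATION

### A. Bilayer system

In recoil units the single-particle Hamiltonian of Ref. [5] is

$$H=q^2+2\,\mathrm{diag}(q_x,q_y)\,\sigma_x+\beta\sigma_z+\alpha\tau_x .\tag{1}$$

The matrices $\sigma$ act on spin, while $\tau$ and the diagonal matrix act on the layer index $j=1,2$. We take $\alpha>0$. The interaction energy density in layer $j$ is $\frac14(g+g_{\uparrow\downarrow})n_j^2+\frac14(g-g_{\uparrow\downarrow})S_{jz}^2$, with $n_j=\psi_j^\dagger\psi_j$ and $\mathbf S_j=\psi_j^\dagger\boldsymbol\sigma\psi_j$.

At $\beta=0$ the band bottom is $E_0=-1-\alpha^2/2$ for $\alpha\le1$ and $E_0=-\frac12-\alpha$ for $\alpha\ge1$. We fix the chemical potential $\mu=E_0+\gamma$ and measure densities in units of $2\gamma/(g+g_{\uparrow\downarrow})$. Thus $\gamma>0$ is the mean-field energy per atom. It is proportional to the density and is **not** assumed small.

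Up to a constant and a divergence, the grand-canonical energy density is

$$L=L_0+\sum_j\left(\beta S_{jz}+c_zS_{jz}^2+c_xS_{jx}^2\right),\qquad c_z=\frac\gamma2\,\frac{g-g_{\uparrow\downarrow}}{g+g_{\uparrow\downarrow}},\tag{2}$$

where $L_0$ is the sum of $\psi^\dagger(H_{\beta=0}-E_0)\psi$ and $\frac\gamma2\sum_j(n_j-1)^2$. Reference [5] has $c_x=0$. We allow $c_x$ because an interaction diagonal in the bare hyperfine states takes this form after the spin rotation used there. The small parameter is

$$\epsilon^2=\beta^2+|c_x|+|c_z| .$$

Constants $C$, and those implied by $O(\cdot)$ and $\gtrsim$, depend only on $(\alpha,\gamma)$. They are locally uniform for $\alpha\ne1$.

### B. Hidden symmetry

Let $s=(x+y)/2$ and $t=(x-y)/2$, with conjugate momenta $u=q_x+q_y$ and $v=q_x-q_y$. Reverse the sign of the wave function in layer 2. Denote its $\sigma_x=\pm1$ components by $\psi_{j\pm}$, and form the doublet

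$$\Phi_j=(\psi_{j+},\,\psi_{j-}^*)^T .$$

With Pauli matrices $\rho_a$ acting on this doublet,

$$n_j=|\Phi_j|^2,\qquad S_{jx}=\Phi_j^\dagger\rho_3\Phi_j,\qquad S_{jz}=\mathrm{Re}\,\Phi_j^T\rho_1\Phi_j .$$

At $\beta=0$ both members of the doublet have the same Hamiltonian. With $\bar\alpha=\min(\alpha,1)$ it reads

$$H-E_0=\tfrac12(u+1)^2+\tfrac12(v\tau_z+1-\bar\alpha\tau_x)^2+(\alpha-\bar\alpha)(1-\tau_x).$$

Regard $\Phi=(\Phi_1,\Phi_2)$ as a point of $\mathbb R^8$, and write $P=(P_s,P_t)$ for its gradient. Then

$$L_0=\frac12\sum_{i=s,t}|P_i-X_i\Phi|^2+(\alpha-\bar\alpha)|\Phi_1-\Phi_2|^2+\frac\gamma2\sum_j(n_j-1)^2,\tag{3}$$

where $X_s=-i$ and $X_t=-i\tau_z(1-\bar\alpha\tau_x)$. This expression is invariant under all U(2) rotations of the doublet.

### C. Degenerate ground-state manifold

For $\alpha<1$, set $k=\sqrt{1-\alpha^2}$ and introduce the layer vectors

$$\chi_\pm=\left(\sqrt{(1\mp k)/2},\ \sqrt{(1\pm k)/2}\right)^T,\qquad X_t\chi_\pm=\pm ik\chi_\pm .$$

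Expand $\Phi_j=(\chi_+)_jY_++(\chi_-)_jY_-$, and collect the doublets $Y_\pm$ as the columns of a matrix $Y$. The zero-energy states of Eq. (3) are $Y(s,t)=e^{-is}Y(0)e^{ikt\rho_3}$ with $Y(0)$ unitary (Appendix A). Their values form a manifold $\mathcal M\simeq\mathrm U(2)$ in $\mathbb R^8$.

For $\alpha>1$ the zero-energy states are $\Phi_1=\Phi_2=e^{-is}Y_+$ with $|Y_+|=1$, so $\mathcal M\simeq S^3$. In both cases we define on $\mathcal M$ the order parameter

$$m=Y_+^\dagger\rho_3Y_+\in[-1,1].$$

Translations act on $\mathcal M$ through a torus $\mathbb T$ with angles $\varphi=(\varphi_s,\varphi_t)$. The action is $\varphi\cdot Y=e^{-i\varphi_s}Ye^{i\varphi_t\rho_3}$ for $\alpha<1$, and $\varphi\cdot Y_+=e^{-i\varphi_s}Y_+$ for $\alpha>1$. Call its generators $\xi_s,\xi_t$. Let $\xi_0$ generate the condensate phase, $\Phi_j\to e^{i\varphi_0\rho_3}\Phi_j$.

The level sets of $m$ are exactly the orbits of these three generators. On $m=\pm1$ we have $\xi_0=\pm\xi_t$ for $\alpha<1$ and $\xi_0=\mp\xi_s$ for $\alpha>1$. There a circle subgroup fixes the orbit pointwise and rotates its normal plane.

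The full density $L$ has three further symmetries:

- Time reversal $\mathcal T:\Phi_j\to\rho_1\Phi_j$, which reverses $m$ and $\xi_0$.
- The mirror $\mathcal P$, which sends $t\to-t$ and exchanges the layers. For $\alpha<1$ it reverses $m$ and $\xi_t$. For $\alpha>1$ it fixes $\mathcal M$ pointwise.
- The map $\Phi\to i\Phi$, combined with $\beta\to-\beta$.

Appendix A gives a smooth, compactly supported function $G_0(\Phi)$ such that $\mathcal L_0=L_0-dG_0[P_t]$ keeps these symmetries, vanishes on $\hat{\mathcal M}=\{(Z,XZ):Z\in\mathcal M\}$, and obeys

$$\mathcal L_0\gtrsim|P-X\Phi|^2+\delta^2+\delta^4,\qquad\delta=\mathrm{dist}(\Phi,\mathcal M).\tag{4}$$

The added term is a divergence, so from now on we work with $\mathcal L=L-dG_0[P_t]$.

## III. MANY-BODY GROUND STATES

### A. Calculational methods

We first construct periodic solutions and then prove that no other configuration competes with them. Estimates of functions on $\mathcal M$ hold together with any fixed number of derivatives.

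#### 1. Periodic states

For $\Psi:\mathbb T\to\mathbb R^8$, the field $\Psi(K_ss,K_tt)$ has mean energy density

$$\mathcal E[\Psi,K]=\big\langle\mathcal L(\Psi,K_s\partial_{\varphi_s}\Psi,K_t\partial_{\varphi_t}\Psi)\big\rangle_{\mathbb T}.$$

Put $K^0=(1,k)$ for $\alpha<1$. For $\alpha>1$ put $K^0=(1,1)$ and keep $K_t$ fixed, since it plays no role.

At $\epsilon=0$ and $K=K^0$, the functions $\Psi_Z(\varphi)=\varphi\cdot Z$ with $Z\in\mathcal M$ minimize $\mathcal E$. The Hessian at $\Psi_Z$ is elliptic and self-adjoint. By Eq. (4), a null vector is everywhere tangent to $\mathcal M$ and solves the linear equations $K_i^0\partial_{\varphi_i}\delta\Psi=X_i\delta\Psi$. The kernel is therefore exactly the tangent space $\mathcal N_Z$ of the family $\{\Psi_Z\}$.

The implicit function theorem in a Sobolev space of high order now gives a unique small $\eta\perp\mathcal N_Z$ for which $\delta\mathcal E/\delta\Psi$ at $\Psi_Z+\eta$ lies in $\mathcal N_Z$. It depends smoothly on $(Z,K,\beta,c_x,c_z)$. By uniqueness it respects all the symmetries above. In particular,

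$$(\Psi_Z+\eta)(\varphi)=\iota(\varphi\cdot Z)$$

for an embedding $\iota:\mathcal M\to\mathbb R^8$ close to the inclusion.

Let $w(Z,K)=\mathcal E[\Psi_Z+\eta,K]$. It depends on $Z$ only through $m$, and it is even in $m$ and in $\beta$. Define

$$D_i=K_i\xi_i,\qquad\hat\iota=(\iota,D_s\iota,D_t\iota),$$

and the residual of the G-P equation,

$$R=\partial_\Phi\mathcal L\circ\hat\iota-\sum_iD_i\big(\partial_{P_i}\mathcal L\circ\hat\iota\big).\tag{5}$$

The derivative $d_Zw$ is the pairing of $\delta\mathcal E/\delta\Psi\in\mathcal N_Z$ with $\partial_Z(\Psi_Z+\eta)$. Since $\partial_Z\eta$ is small, this pairing is invertible. Hence $R$ is a smooth, bounded linear function of $d_Zw$.

Ordinary second-order perturbation theory, carried out in Appendix B, gives

$$w(Z,K^0)=W(m)+O(\epsilon^4),\qquad W(m)=W(0)+\Lambda m^2 .\tag{6}$$

To state $\Lambda$, set

$$\theta=\frac{\gamma}{1+\gamma},\qquad\lambda=1-\alpha^2,\qquad\tilde c=2c_x-c_z,\qquad\Pi=\frac12+\frac{\lambda(1-\lambda)}{2(1+2\lambda+2\lambda^2)},\tag{7}$$

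$$\Gamma=8(1-\lambda)-\frac{(2-\lambda)^2}{1-\theta\lambda\Pi}-\frac{\lambda}{1-\theta+\theta\Pi}.\tag{8}$$

Then

$$\boxed{\ \Lambda=\begin{cases}\dfrac{\beta^2\theta}{16}\,\Gamma+\tilde c\left(1-\dfrac32\alpha^2\right),&\alpha<1,\\[2mm]\tilde c-\dfrac{\beta^2\theta}{2},&\alpha>1.\end{cases}\ }\tag{9}$$

Let $\mathcal O$ be the set $m=0$ if $\Lambda>0$, and the set $m=\pm1$ if $\Lambda<0$. Write $\mathsf d=\mathrm{dist}(Z,\mathcal O)$.

#### 2. Choice of the wave numbers

At $\epsilon=0$ we have $w\gtrsim|K-K^0|^2$. To see this, use the first term of Eq. (4) and keep only the Fourier components present in $\Psi_Z$. The Hessian of $w|_{\mathcal O}$ in $K$ is therefore positive definite. Since $w$ is even in $\beta$, there is a solution

$$K=K^0+O(\epsilon^2)\quad\text{of}\quad\partial_Kw|_{\mathcal O}=0 .$$

We fix this $K$. Equation (6) still holds, because $\partial_Kw(Z,K^0)=O(\epsilon^2)$ for every $Z$.

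Every $Z\in\mathcal O$ is a critical point of $w$. This follows from $\mathcal T$ at $m=0$, and from the circle subgroup at $m=\pm1$. So $R=O(\epsilon^2)$, and $R=0$ on $\mathcal O$. The fields

$$\Phi_Z(s,t)=\iota\big((K_ss,K_tt)\cdot Z\big),\qquad Z\in\mathcal O,\tag{10}$$

are thus exact periodic solutions, with energy density $e_*=w|_{\mathcal O}$. The remainder in Eq. (6) is constant and stationary on $\mathcal O$, which gives

$$w-e_*\ge\big(|\Lambda|/C-C\epsilon^4\big)\,\mathsf d^2 .\tag{11}$$

Next consider the momentum one-forms on $\mathcal M$,

$$\pi^i=(\partial_{P_i}\mathcal L\circ\hat\iota)\cdot d\iota=O(\epsilon).$$

Their $\mathbb T$-averages $\bar\pi^i$ are even in $\beta$, hence $O(\epsilon^2)$. We claim that they vanish on all vectors tangent to $\mathcal O$.

- The choice of $K$ gives $\bar\pi^i(\xi_i)=\partial w/\partial K_i=0$ (no sum).
- For $\alpha<1$, the product $\mathcal{TP}$ preserves each orbit and reverses $\xi_0$, $\xi_t$ and $\pi^t$. Hence $\bar\pi^s(\xi_0)=\bar\pi^s(\xi_t)=\bar\pi^t(\xi_s)=0$.
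- The remaining component $\bar\pi^t(\xi_0)$ vanishes at $m=0$ by $\mathcal T$. At $m=\pm1$ it vanishes because $\xi_0=\pm\xi_t$.
- For $\alpha>1$, the mirror gives $\pi^t=0$, and $\bar\pi^s(\xi_0)=0$ follows as in the previous item.

At $m=\pm1$ the normal components also vanish, by the circle subgroup. At $m=0$ they are constant multiples of $dm$. In all cases,

$$\bar\pi^i=h^i\,dm\quad\text{at the points of }\mathcal O,\tag{12}$$

with constants $h^i=O(\epsilon^2)$.

#### 3. Calibration

For functions $G^s,G^t$ and a one-form $\Omega$ on $\mathbb R^8$, let

$$N(\Phi,P)=dG^s[P_s]+dG^t[P_t]+d\Omega[P_s,P_t].$$

On any field this is a divergence,

$$N=\partial_s\big(G^s+\Omega[\partial_t\Phi]\big)+\partial_t\big(G^t-\Omega[\partial_s\Phi]\big).\tag{13}$$

We choose $N$ to cancel the first variation of $\mathcal L$ along $\hat\iota$.

Let $D_i$ act on forms as a Lie derivative, and put $\ell=\mathcal L\circ\hat\iota$. The $\mathbb T$-average of $\ell$ is $w$. The chain rule and Eq. (5) give

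$$d\ell=D_s\pi^s+D_t\pi^t+R\cdot d\iota .\tag{14}$$

Let $\Delta^{-1}$ invert $D_s^2+D_t^2$ on the nonzero Fourier modes of $\mathbb T$ and annihilate the zero mode. It is a convolution over $\mathbb T$ with an integrable kernel. It is therefore bounded and commutes with $d$ and $D_i$. On $\iota(\mathcal M)$ define

$$\begin{aligned}
\Omega&=\Delta^{-1}(D_s\pi^t-D_t\pi^s),\\
G^s&=\Delta^{-1}D_s\ell-\Omega[D_t]+h^sm,\\
G^t&=\Delta^{-1}D_t\ell+\Omega[D_s]+h^tm .
\end{aligned}\tag{15}$$

Since $D_s$ and $D_t$ commute, $d\Omega[D_s,D_t]=D_s(\Omega[D_t])-D_t(\Omega[D_s])$. Also $D_im=0$. The $\Omega$ terms cancel in $N\circ\hat\iota$, leaving

$$N\circ\hat\iota=\ell-w .\tag{16}$$

By Cartan's formula, the tangential parts of $\partial_{P_s}N$ and $\partial_{P_t}N$ along $\hat\iota$ are

$$\Delta^{-1}D_s\,d\ell-D_t\Omega+h^sdm\qquad\text{and}\qquad\Delta^{-1}D_t\,d\ell+D_s\Omega+h^tdm .$$

Inserting Eqs. (14) and (15), we find

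$$\big(\partial_{P_i}(\mathcal L-N)\circ\hat\iota\big)\cdot d\iota=\bar\pi^i-h^idm-\Delta^{-1}D_i(R\cdot d\iota).\tag{17}$$

The right side is $O(\epsilon^2)$. It vanishes on $\mathcal O$, by Eq. (12) and because $R=0$ on that $\mathbb T$-invariant set.

Now extend $\Omega$ and $G^i$ to $\mathbb R^8$, with support in a fixed neighborhood of $\mathcal M$. The normal derivatives of $G^i$ are still free. We choose them so that the normal part of $\partial_{P_i}(\mathcal L-N)$ vanishes along $\hat\iota$. All the data are $O(\epsilon)$, so the extensions can be taken $O(\epsilon)$ together with their derivatives.

Set $F=\mathcal L-N$. A divergence does not contribute to the Euler-Lagrange equation, so

$$\partial_\Phi F\circ\hat\iota=R+\sum_iD_i\big(\partial_{P_i}F\circ\hat\iota\big).$$

This too is $O(\epsilon^2)$ and vanishes on $\mathcal O$. We conclude that

$$F\circ\hat\iota=w,\qquad|\nabla_{\Phi,P}F|\circ\hat\iota\le C\epsilon^2\mathsf d .\tag{18}$$

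#### 4. The pointwise bound

In a thin tube of fixed radius around $\hat\iota(\mathcal M)$, write $(\Phi,P)=\hat\iota(Z)+r$ with $r$ normal. By Eq. (4), the Hessian of $\mathcal L_0$ is positive definite in the normal directions. Both $F-\mathcal L_0$ and the displacement of $\hat\iota(\mathcal M)$ from $\hat{\mathcal M}$ are $O(\epsilon)$, so the same holds for $F$. Taylor's formula with Eqs. (11) and (18) gives

$$F-e_*\ge w-e_*-C\epsilon^2\mathsf d\,|r|+\frac{|r|^2}{C}\ge\left(\frac{|\Lambda|}{C}-C'\epsilon^4\right)\mathsf d^2+\frac{|r|^2}{2C}.$$

Outside the tube, Eq. (4) gives $\mathcal L_0\gtrsim1+|P|^2+|\Phi|^4$. The difference $|F-e_*-\mathcal L_0|$ is at most $C\epsilon$ times the same quantity.

Therefore, if $\epsilon$ is small and $|\Lambda|$ exceeds a sufficiently large multiple of $\epsilon^4$,

$$\mathcal L-N-e_*\gtrsim|\Lambda|\,\delta_*^2\qquad\text{for all }(\Phi,P),\tag{19}$$

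where $\delta_*$ is the distance from $(\Phi,P)$ to $\hat\iota(\mathcal O)$. The left side vanishes on $\hat\iota(\mathcal O)$.

### B. Results

**Theorem.** *Let $\gamma>0$, $\alpha>0$ and $\alpha\ne1$. There is a constant $C$ such that, if $\epsilon\le1/C$ and $|\Lambda|>C\epsilon^4$, every finite-energy field in a periodic or hard-wall box $B$ satisfies*

$$\int_BL\ \ge\ e_*|B|+\frac{|\Lambda|}{C}\int_B\delta_*^2,\qquad e_*=\min_mW+O(\epsilon^4).\tag{20}$$

*Moreover:*

1. *In a periodic box that fits their periods, the states (10) are the only minimizers.*
2. *In any square of large side $a$, the minimum energy is $e_*a^2+O(a)$, and every minimizer has $\int\delta_*^2=O(a/|\Lambda|)$.*
3. *In the infinite plane, no compactly supported change lowers the energy of a state (10).*

*Proof.* Integrate Eq. (19). The divergences drop out by Eq. (13), which gives Eq. (20). The states (10) give equality.

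Conversely, $\delta_*\equiv0$ means that $\Phi=\iota(Z(s,t))$ with $Z\in\mathcal O$ and $\partial_iZ=D_i(Z)$. This integrates to Eq. (10) and proves statement 1.

For statement 2, cut off a state (10) in a boundary layer of unit width, at a cost $O(a)$, and apply Eq. (20). Statement 3 follows from Eq. (19), since a compactly supported change leaves the integral of a divergence unchanged. ∎

These states also minimize the energy at their own particle number. We now identify them.

*SP-I and PW phases.*—For $\alpha>1$ the main momentum components lie at $(u,v)=(\mp1,0)$, with weights $(1\pm m)/2$. Thus $m=\pm1$ is the PW, and $m=0$ is SP-I. The perturbative expansion here is that of a single Raman-coupled layer [14]. For this range of $\alpha$, what we add is the proof of global minimality.

*SP-II phase.*—For $\alpha<1$ the four band minima are $\pm\mathbf Q_1=\pm(1,k)$ and $\pm\mathbf Q_2=\pm(1,-k)$. Up to small corrections, $\mathbf Q_1$ and $-\mathbf Q_2$ each have weight $(1+m)/4$, and the other two have weight $(1-m)/4$.

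At $m=\pm1$ only one of these pairs is occupied. The two choices are exchanged by time reversal and are not related by a translation. A shift in $t$ only changes the condensate phase, so the state is an exact stripe. Its density contrast is $\alpha|\beta|/(1+\gamma)$ to leading order.

*FSL phase.*—At $m=0$ the four peaks have equal weight. For $\beta\ne0$ the density is modulated at both $2\mathbf Q_1$ and $2\mathbf Q_2$ (Appendix B), so the ground state is a two-dimensional crystal.

To leading order, the spin in each layer has $S_x=\alpha\cos(2kt-\delta_0)$, and its azimuth about the $x$ axis advances by 2 per unit of $s$. The topological charge density is then

$$\frac1{4\pi}\,\mathbf S\cdot(\partial_s\mathbf S\times\partial_t\mathbf S)=\pm\frac{\alpha k}{\pi}\sin(2kt-\delta_0).$$

Its absolute value integrates to $2\alpha$ over the cell $\pi\times\pi/k$. This cell contains four vortex cores $S_z=\pm1$, two on each line $S_x=0$. The cores are nondegenerate and persist under small corrections. The charge per core therefore has magnitude

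$$\alpha/2+O(\epsilon).$$

In our regime it is not quantized, because the texture avoids the directions $\pm\hat x$. The value $1/2$, reported numerically at $\beta=0.3$ in Ref. [5], is approached as $\alpha\to1$.

*Density-driven transition.*—For spin-independent interactions and $\alpha<1$, the sign of $\Lambda$ is that of $\Gamma$. Appendix B shows that $\Gamma$ vanishes at a single tunneling $\alpha_c(\gamma)$, which increases strictly with $\gamma$:

$$\alpha_c(0)=\sqrt{(7-\sqrt{41})/2}\approx0.546,\qquad\alpha_c(\infty)\approx0.708 .\tag{21}$$

At sufficiently weak nonzero Raman coupling, the ground state is SP-II for $\alpha<\alpha_c$ and the FSL for $\alpha_c<\alpha<1$. The FSL is thus the ground state **at every density** when $\alpha_c(\infty)<\alpha<1$. For $\alpha$ between the two values in Eq. (21), compressing the gas turns the lattice into the stripe. The four-state ansatz cannot describe this transition.

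*Phase diagram and TP.*—Take $c_x=0$, as in Ref. [5], and first let $\beta=0$. Then $\Lambda=c_z(3\alpha^2/2-1)$ for $\alpha<1$, and $\Lambda=-c_z$ for $\alpha>1$. For each $\alpha\ne1$ near 1, the theorem applies to all sufficiently small $c_z\ne0$.

Positive $c_z$ gives the FSL below $\alpha=1$ and the PW above it. Negative $c_z$ gives SP-II below and SP-I above. At every density, therefore, four open regions with distinct ground states accumulate at $\alpha=1$, $g_{\uparrow\downarrow}=g$. This establishes the TP, in the sense of a point where the four phases meet.

The conditions of the theorem are open. Hence all four phases remain in any given neighborhood of this point once $\beta$ is small enough. Since $\Gamma\to4$ as $\alpha\to1^-$, the two lines $\Lambda=0$ in Eq. (9) extrapolate to the same point,

$$\alpha=1,\qquad\frac{g_{\uparrow\downarrow}-g}{g_{\uparrow\downarrow}+g}=\frac{\beta^2}{1+\gamma}.\tag{22}$$

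At $\beta=0$ the lattice reaches the TP through a cusp. The trial state $\Phi_1=\Phi_2=e^{-is}(1,0)^T$ has $L=(1-\alpha)^2$. For $c_z>0$, every ground state must then satisfy $c_z\sum_j\langle S_{jz}^2\rangle\le(1-\alpha)^2$. The lattice has $\sum_j\langle S_{jz}^2\rangle\simeq1-\alpha^2/2$, so it is confined to $c_z=O((1-\alpha)^2)$. This also shows why the constant $C$ must diverge as $\alpha\to1^-$.

## IV. DISCUSSION AND CONCLUSION

The assumptions suit $^{87}$Rb, whose spin-dependent interaction is below one percent of the total, while $\gamma$ need not be small. Reference [6] notes, however, that the laser configuration of Ref. [5] is difficult to build.

As $\gamma\to0$, Eq. (9) can be compared with the examples simulated in Ref. [5] at $\beta=0.3$. For $(\alpha,g_{\uparrow\downarrow}/g)=(0.5,0.9)$, $(0.8,1.05)$ and $(1.1,1.3)$, it selects SP-II, the FSL and SP-I, as found there. This is only a consistency check. We have not evaluated $C$, and do not claim that $\beta=0.3$ lies in the proven range.

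The theorem leaves out strong Raman coupling, the line $\alpha=1$, and the strip $|\Lambda|\le C\epsilon^4$ around each transition. It does not decide whether the TP splits on a finer scale at fixed $\beta\ne0$, or whether further phases appear very close to it. Quantum fluctuations lie outside G-P theory. They need not respect the hidden symmetry and may shift $\Lambda$.

In conclusion, the four phases proposed in Ref. [5] are exact ground states of the homogeneous G-P energy at arbitrary density, and their boundaries at weak Raman coupling are given by Eq. (9).

## APPENDIX A: COERCIVITY NEAR THE GROUND-STATE MANIFOLD

For $\alpha>1$, Eq. (4) follows directly from Eq. (3) with $G_0=0$.

For $\alpha<1$, put $p_+=|Y_+|^2+|Y_-|^2-2$, $p_-=|Y_+|^2-|Y_-|^2$ and $\omega=Y_+^\dagger Y_-$. Then

$$n_1+n_2-2=p_++2\alpha\,\mathrm{Re}\,\omega,\qquad n_2-n_1=kp_- .$$

The potential in Eq. (3) becomes

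$$V=\frac\gamma4\left[(p_++2\alpha\,\mathrm{Re}\,\omega)^2+k^2p_-^2\right].$$

The flow of $X_t$ preserves $p_\pm$ and multiplies $\omega$ by $e^{-2ikt}$. The average of $V$ along it is

$$\bar V=\frac\gamma4\left[p_+^2+2\alpha^2|\omega|^2+k^2p_-^2\right].$$

This is comparable to $|Y^\dagger Y-1|^2$, and so $\bar V\gtrsim\delta^2+\delta^4$. In particular, $V$ vanishes along a whole trajectory exactly when $Y$ is unitary.

We trade part of $V$ for $\bar V$ by adding a derivative, in the spirit of hypocoercivity [15]. The polynomial

$$g_0=-\frac{\gamma\alpha}{8k}\left(4p_+\,\mathrm{Im}\,\omega+\alpha\,\mathrm{Im}\,\omega^2\right)$$

satisfies $dg_0[X_t\Phi]=V-\bar V$. Choose a ball in $Y$ outside which $V\gtrsim1+|Y|^4$. Let $\vartheta(|Y|^2)\in[0,1]$ be a smooth cutoff equal to one on this ball, and set $G_0=\nu\vartheta g_0$. Since $X_t$ preserves $|Y|$,

$$\mathcal L_0=\tfrac12|P-X\Phi|^2+(1-\nu\vartheta)V+\nu\vartheta\bar V-\nu\,d(\vartheta g_0)[P_t-X_t\Phi].$$

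The last term is at least $-\frac14|P_t-X_t\Phi|^2-\nu^2|d(\vartheta g_0)|^2$. Inside the ball $|dg_0|^2\le C\bar V$, because $g_0$ is quadratic in $(p_+,\omega)$. Outside it $|d(\vartheta g_0)|^2\le CV$. A small fixed $\nu>0$ therefore gives Eq. (4).

Finally, $G_0$ is U(2) invariant and odd under layer exchange, and $dG_0=0$ on $\mathcal M$. Hence $\mathcal L_0$ has the stated symmetries and vanishes on $\hat{\mathcal M}$.

## APPENDIX B: ENERGY ON THE GROUND-STATE MANIFOLD

*Interaction anisotropy.*—On $\mathcal M$, averaging over $s$ gives $\langle S_z\rangle=0$ and $\langle S_z^2\rangle=(1-\langle S_x^2\rangle)/2$. The terms $c_x,c_z$ thus contribute $c_z+\tilde c\langle S_x^2\rangle$.

For $\alpha>1$ we have $S_x=m$. For $\alpha<1$, the two layers have $S_x=\mp mk+\alpha\sqrt{1-m^2}\cos(2kt-\delta_0)$, so

$$\langle S_x^2\rangle=\alpha^2/2+m^2(1-3\alpha^2/2).$$

*Raman coupling, $\alpha<1$.*—Write $\Phi_j=e^{-is}U(f_j+\eta_j)$ with $U\in\mathrm U(2)$ and $f_j=\big((\chi_+)_je^{ikt},(\chi_-)_je^{-ikt}\big)^T$. The $\beta^2$ term of $w$ is the minimum over $\eta$ of the average of

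$$\eta^\dagger\mathsf h\,\eta+\frac\gamma2\sum_j(2\,\mathrm{Re}f_j^\dagger\eta_j)^2+2\beta\,\mathrm{Re}\sum_jb_j^\dagger\eta_j .$$

Here $\mathsf h=\frac12u^2+\frac12(v\tau_z+1-\alpha\tau_x)^2$ and $b_j=e^{2is}M^*f_j^*$. The matrix $M=U^T\rho_1U$ is symmetric and unitary, with

$$|M_{12}|^2=m^2,\qquad|M_{11}|^2=|M_{22}|^2=1-m^2 .$$

The hidden symmetry has moved all dependence on $U$ into the source $b$. Relative to the carriers $e^{\pm ikt}$ of the two doublet components, the quadratic form couples a wave vector $\mathbf p$ only to $-\mathbf p$.

Let $x^\pm$ be the amplitudes of $\eta$ at $(0,\pm k)+\mathbf p$, and $y^\pm$ the conjugated amplitudes at $(0,\pm k)-\mathbf p$. Let $\mathsf h_\pm$ and $\mathsf h'_\pm$ be the values of $\mathsf h$ at these momenta, and put $E_\pm=\mathrm{diag}\,\chi_\pm$. The density wave is $\varrho\,e^{i\mathbf p\cdot(s,t)}+\text{c.c.}$ with $\varrho=\sum_\pm E_\pm(x^\pm+y^\pm)$, and it costs $\gamma|\varrho|^2$.

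The stationarity conditions are $\mathsf h_\pm x^\pm=-\beta b^\pm-\gamma E_\pm\varrho$ and $\mathsf h'_\pm y^\pm=-\gamma E_\pm\varrho$. They give $\varrho=-\beta(1+\gamma\hat\Pi)^{-1}z$ and the energy

$$-\beta^2\sum_\pm b^{\pm\dagger}\mathsf h_\pm^{-1}b^\pm+\beta^2\gamma\,z^\dagger(1+\gamma\hat\Pi)^{-1}z,\tag{B1}$$

where

$$z=\sum_\pm E_\pm\mathsf h_\pm^{-1}b^\pm,\qquad\hat\Pi=\sum_\pm E_\pm\big(\mathsf h_\pm^{-1}+\mathsf h_\pm'^{-1}\big)E_\pm .$$

All sources have $u=2$. With $p_\lambda=1+2\lambda+2\lambda^2$, the inverses needed are

$$\mathsf h^{-1}\big|_{v=\pm k}=\frac{3\mp k\tau_z+\alpha\tau_x}{8},\qquad\mathsf h^{-1}\big|_{v=\pm3k}=\frac{3+4\lambda\mp3k\tau_z+\alpha\tau_x}{8p_\lambda}.$$

There are three channels.

(a) For $\mathbf p=(2,0)$, the source is $b^\pm=M_{12}^*\chi_\mp$. The sum in Eq. (B1) is $m^2(1+\alpha^2)/2$. Also $z=M_{12}^*\frac\alpha2(1,1)^T$, on which $\hat\Pi=1$.

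(b) For $\mathbf p=(2,-2k)$, the source is $b^+=M_{11}^*\chi_+$, $b^-=0$. The sum is $(1-m^2)(1+\alpha^2)/4$, and

$$z=\tfrac18M_{11}^*\left[(2-\lambda)(1,1)^T-k(1,-1)^T\right].$$

The vectors $(1,1)^T$ and $(1,-1)^T$ are eigenvectors of $\hat\Pi$, with respective eigenvalues

$$\frac{2-\lambda}4+\frac{2+3\lambda}{4p_\lambda}=1-\lambda\Pi,\qquad\frac14+\frac{1+4\lambda}{4p_\lambda}=\Pi .\tag{B2}$$

(c) The channel $\mathbf p=(2,2k)$ is the mirror image of (b) and contributes equally.

The total is $\beta^2\left[-\tfrac12(1+\alpha^2)+m^2A_S+(1-m^2)A_L\right]$, with

$$A_S=\frac{\alpha^2\theta}{2},\qquad A_L=\frac\theta{16}\left[\frac{(2-\lambda)^2}{1-\theta\lambda\Pi}+\frac{\lambda}{1-\theta+\theta\Pi}\right].$$

Since $A_S-A_L=\theta\Gamma/16$, this gives the first line of Eq. (9).

*Raman coupling, $\alpha>1$.*—The source $b_j=e^{2is}\rho_1Y_+^*$ is symmetric in the layers, and $\mathsf h=2$ on such vectors. The sum in Eq. (B1) equals 1, while $|z|^2=(1-m^2)/2$ and $\hat\Pi=1$. The energy is $-\beta^2+\beta^2\theta(1-m^2)/2$, which gives the second line of Eq. (9).

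*Critical tunneling.*—By Eq. (B2), $1-\lambda\Pi$ decreases with $\lambda$ and exceeds $(2-\lambda)/4$. Hence

$$\partial_\lambda\frac{(2-\lambda)^2}{1-\theta\lambda\Pi}\ge-\frac{2(2-\lambda)}{1-\lambda\Pi}>-8 .$$

Also $\Pi'=(1-2\lambda-4\lambda^2)/2p_\lambda^2\le\frac12\le\Pi$, so $\lambda/(1-\theta+\theta\Pi)$ is nondecreasing. Therefore $\partial_\lambda\Gamma<0$.

Since $\Gamma=4$ at $\lambda=0$ and $\Gamma<0$ at $\lambda=1$, the zero is unique. Both denominators in Eq. (8) decrease with $\theta$, so $\partial_\theta\Gamma<0$ for $\lambda>0$. Thus $\alpha_c$ increases with $\gamma$.

At $\theta=0$ we have $\Gamma=4-5\lambda-\lambda^2$. At $\theta=1$, $\Gamma\approx0.067$ for $\lambda=0.49$ and $\Gamma\approx-0.013$ for $\lambda=0.50$. These give the two values in Eq. (21).
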